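\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}

\title{Presentable signatures and definable elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ahrens, Hirschowitz, Lafont, and
Maggesi that every presentable signature has an initial model.

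The initial model is found inside the product of all models: it consists of the
elements that are values of terms. The laws of substitution hold in the product,
so it is enough to show that these elements are closed under substitution, which
takes one structural induction. The proof is self-contained and does not use the
axiom of choice. In particular, it does not presuppose the case of algebraic
signatures.

The same method yields the left adjoint associated to a presentation (assuming
choice, as in the original statement), as well as initial models in the presence
of equations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Initial Semantics for presentable signatures}

In Initial Semantics, a language is specified by a signature and identified with
the initial object among the models of that signature. Ahrens, Hirschowitz,
Lafont, and Maggesi~\cite{AHLM21} study a very general notion of signature for
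untyped languages with variable binding, whose models are monads equipped with
operations that commute with substitution. Some of these signatures have no
initial model. The main theorem of their paper \cite[Theorem~6.3]{AHLM21} states
that a signature $\Sigma$ does have one if it is \emph{presentable}, that is, if
there is an epimorphism $\Upsilon\to\Sigma$ from an algebraic signature
$\Upsilon$.

Their proof has three stages.
\begin{enumerate}
\item The initial model $\hat\Upsilon$ of $\Upsilon$ is imported from earlier
  work~\cite{HM07,AMM19}. Its construction consists in defining substitution on
  terms, proving the monad laws, and proving that interpretation in any model
  commutes with substitution.
\item Three preservation properties are established: the functors
  $\hat\Upsilon$ and $\Upsilon(\hat\Upsilon)$ preserve epimorphisms of sets, and
  $\Upsilon$ preserves pointwise surjectivity of morphisms of monads
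  \cite[Lemma~7.6 and Example~7.4]{AHLM21}.
\item With their help, first the monad structure and then the action are
  transported to a quotient of $\hat\Upsilon$, which is shown to be initial
  \cite[Lemmas~7.2 and~7.5]{AHLM21}.
\end{enumerate}

\subsection{Syntax from definable elements}

In the present work, we start from the models. Their product $P$ has variables,
operations, and substitution, all computed componentwise, and it satisfies the
laws of substitution because each factor does. It is in general too large to be
a model, so we keep only its \emph{definable} elements, those that can be built
from variables by means of the operations. We then show two things:
\begin{itemize}
\item a small part of $P$ that contains the variables and is closed under
  operations and substitution is a model of $\Sigma$ (Lemma~\ref{lem:model});
\item the definable elements are closed under substitution
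  (Lemma~\ref{lem:closed}).
\end{itemize}
The projections of $P$ are then the initial morphisms.

Terms serve only to bound the size and to support induction. We define neither
renaming nor substitution on them, so there are no laws to prove about them.
Stages (1) and~(2) thus disappear, and stage~(3) is replaced by
Lemma~\ref{lem:model}. The representability of algebraic signatures comes out as
a special case.

\subsection{Foundations}\label{ss:foundations}

As in~\cite{ML98}, we fix a universe, call its elements \emph{small} sets, and
write $\Set$ for their category. The letters $X$ and $Y$ range over small sets.
The models of a signature form a possibly large set, over which we quantify, as
does the proof in~\cite{AHLM21}. If $q$ is a map from a small set $A$ to a
possibly large set, we identify the image of $q$ with the quotient of $A$ by the
relation $q(a)=q(b)$. This identification is canonical, and the quotient is
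small.

The axiom of choice is used only for Theorem~\ref{thm:adjoint}, where it is also
assumed in~\cite{AHLM21}. Unlike the main results of that paper, the proofs
given here have not been checked by computer.

\subsection{Related work}

The closest work is~\cite{AHLM21} itself, together with its counterpart in
Lafont's thesis \cite[Chapter~3]{Laf19}. From it we take the framework, the
statements of Theorems~\ref{thm:main} and~\ref{thm:adjoint}, and the idea of
identifying two terms when they agree in every model. Our initial model has the
same underlying sets as theirs; the difference lies in how its structure is
obtained. Lemma~\ref{lem:surj} is one direction of their Proposition~7.1, and we
reprove it by the same standard argument. The same authors treat equations, again
by a quotient of $\hat\Upsilon$, in~\cite{AHLM19}.

Initiality for algebraic signatures goes back to Fiore, Plotkin, and
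Turi~\cite{FPT99} and, in the language of modules, to Hirschowitz and
Maggesi~\cite{HM07}. General constructions of syntax from signatures with
strength are given in~\cite{MU04,HM12,AMM19}, and Lamiaux and
Ahrens~\cite{LA25} provide a unified account. These results cover stage~(1), but
they require a strength, which is not part of the data of a presentable
signature. We know of no earlier proof of the theorem that avoids constructing
$\hat\Upsilon$ first.

Building a free algebra as a subalgebra of a product is a classical idea of
Birkhoff~\cite{Bir35}. It also underlies Freyd's criterion for initial objects
\cite[Section~V.6]{ML98} and impredicative encodings of inductive
types~\cite{AFS18}. Our terms are those of~\cite{AR99,BP99}, where renaming is
likewise treated before substitution. Running a single argument twice, once for
each, is a device known from McBride~\cite{McB05}. Our contribution is the
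observation that these ideas together prove the whole theorem, with no
substitution structure on terms and no preservation of epimorphisms.

\subsection{Organisation of the paper}

Sections~\ref{s:modules} and~\ref{s:signatures} spell out the definitions in
terms of elements. Section~\ref{s:presentations} states the theorem, and
Section~\ref{s:proof} contains its entire proof. Section~\ref{s:variants} deals
with the left adjoint and with equations.

\section{Modules over monads}\label{s:modules}

We describe monads and modules through their substitution operations.

\begin{defi}[Monads]
A \emph{monad} $R$ on $\Set$ consists of small sets $R(X)$, maps
$\eta\colon X\to R(X)$, whose values we call \emph{variables}, and, for each
$f\colon X\to R(Y)$, a \emph{substitution} map $a\mapsto a[f]$ from $R(X)$ to
$R(Y)$, such that
\begin{equation}\label{eq:monad}
  \eta(x)[f]=f(x),\qquad a[\eta]=a,\qquad a[f][g]=a[x\mapsto f(x)[g]].
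\end{equation}
A \emph{morphism} $m\colon R\to S$ is a family of maps $R(X)\to S(X)$ with
$m(\eta(x))=\eta(x)$ and $m(a[f])=m(a)[m\circ f]$.
\end{defi}

\begin{defi}[Modules]
An \emph{$R$-module} $M$ consists of small sets $M(X)$ and, for each
$f\colon X\to R(Y)$, a map $a\mapsto a[f]$ from $M(X)$ to $M(Y)$, subject to the
last two equations of~\eqref{eq:monad}. A family of maps
$\tau\colon M(X)\to N(X)$ between $R$-modules is \emph{linear} if
$\tau(a[f])=\tau(a)[f]$.
\end{defi}

This is the usual reformulation of the definitions by functors and natural
transformations used in~\cite{AHLM21}; see, e.g.,~\cite{HM07}. A map
$u\colon X\to Y$ acts by the \emph{renaming} $a\mapsto a[\eta\circ u]$, the
structure map $M(R(X))\to M(X)$ is $a\mapsto a[\id_{R(X)}]$, and naturality is a
special case of compatibility with substitution.

\begin{defi}[Derivatives]
Let $n$ be a natural number, seen as a set with $n$ elements. For
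$f\colon X\to R(Y)$, define $f^{(n)}\colon X+n\to R(Y+n)$ by
\begin{equation}\label{eq:lift}
  f^{(n)}(\inl\,x)=f(x)[\eta\circ\inl],\qquad f^{(n)}(\inr\,z)=\eta(\inr\,z).
\end{equation}
The \emph{$n$-th derivative} of $R$ is the $R$-module $R^{(n)}(X):=R(X+n)$, on
which $f$ acts by substitution of $f^{(n)}$ in $R$.
\end{defi}

\section{Signatures and their models}\label{s:signatures}

The following definitions are those of \cite[Sections~3--5]{AHLM21}, unfolded.

\begin{defi}[Signatures]
A \emph{signature} $\Sigma$ assigns an $R$-module $\Sigma(R)$ to each monad $R$,
and a family of maps $\Sigma(m)\colon\Sigma(R)(X)\to\Sigma(S)(X)$ to each
morphism $m\colon R\to S$. The latter assignment preserves identities and
composition, and satisfies
\begin{equation}\label{eq:sig}
  \Sigma(m)(s[f])=\Sigma(m)(s)[m\circ f].
\end{equation}
A \emph{morphism} $p\colon\Upsilon\to\Sigma$ of signatures consists of linear
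maps $p_R\colon\Upsilon(R)\to\Sigma(R)$ such that, for all $m\colon R\to S$,
\begin{equation}\label{eq:nat}
  \Sigma(m)\circ p_R=p_S\circ\Upsilon(m).
\end{equation}
\end{defi}

\begin{defi}[Models]
A \emph{model} of $\Sigma$ is a monad $R$ with a linear map
$r\colon\Sigma(R)\to R$, called its \emph{action}. A \emph{morphism} from $(R,r)$
to $(S,r')$ is a morphism of monads $m$ with $m\circ r=r'\circ\Sigma(m)$. We
write $\Mon^\Sigma$ for the category of models, and call $\Sigma$
\emph{representable} when this category has an initial object.
\end{defi}

By~\eqref{eq:nat}, a morphism $p\colon\Upsilon\to\Sigma$ induces a functor
$p^*\colon\Mon^\Sigma\to\Mon^\Upsilon$, which sends $(R,r)$ to $(R,r\circ p_R)$
and leaves morphisms unchanged.

\begin{defi}[Algebraic signatures]
Let $O$ be a small set of symbols, each equipped with a finite list
$[n_1,\dots,n_k]$ of natural numbers, its \emph{arity}. The associated
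\emph{algebraic} signature is given by
\[
  \Upsilon(R):=\coprod_{o\in O}R^{(n_1)}\times\dots\times R^{(n_k)},\qquad
  \Upsilon(m)(o,a_1,\dots,a_k):=(o,m(a_1),\dots,m(a_k)).
\]
Here and below, $[n_1,\dots,n_k]$ stands for the arity of the symbol $o$ at hand.
\end{defi}

A model of this $\Upsilon$ is thus a monad $R$ with \emph{operations}
$o\colon\prod_j R(X+n_j)\to R(X)$, one for each symbol, such that
\begin{equation}\label{eq:op}
  o(a_1,\dots,a_k)[f]=o\bigl(a_1[f^{(n_1)}],\dots,a_k[f^{(n_k)}]\bigr).
\end{equation}
A morphism of such models is a morphism of monads that preserves the operations.

\begin{exa}
The lambda calculus has a symbol $\app$ of arity $[0,0]$ and a symbol $\abs$ of
arity $[1]$. For the latter, Equation~\eqref{eq:op} is the familiar rule
$\abs(a)[f]=\abs(a[f^{(1)}])$ for substitution under a binder.
\end{exa}

\section{Presentations of signatures}\label{s:presentations}

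\begin{defi}
A \emph{presentation} of a signature $\Sigma$ is an epimorphism
$p\colon\Upsilon\to\Sigma$ in the category of signatures, with $\Upsilon$
algebraic. We call $\Sigma$ \emph{presentable} if it has a presentation.
\end{defi}

\begin{exa}
Let $\Sigma(R)(X)$ be the set of unordered pairs of elements of $R(X)$.
Forgetting the order of a pair presents $\Sigma$ by one symbol of arity $[0,0]$.
Its models are the monads with a commutative binary operation.
\end{exa}

We can now state the main theorem and its variant.

\begin{thm}[{\cite[Theorem~6.3]{AHLM21}}]\label{thm:main}
If $\Sigma$ is presentable, then $\Mon^\Sigma$ has an initial object.
\end{thm}

\begin{thm}[{\cite[Theorem~6.4]{AHLM21}}]\label{thm:adjoint}
Under the axiom of choice, $p^*\colon\Mon^\Sigma\to\Mon^\Upsilon$ admits a left
adjoint for every presentation $p\colon\Upsilon\to\Sigma$.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}\label{s:proof}

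We fix a presentation $p\colon\Upsilon\to\Sigma$, with set of symbols $O$.
Through $p^*$, every model $(R,r)$ of $\Sigma$ has operations
\[
  o(a_1,\dots,a_k):=r(p_R(o,a_1,\dots,a_k)).
\]
They satisfy~\eqref{eq:op} and are preserved by morphisms of models. We use the
hypothesis on $p$ in the following form.

\begin{lem}\label{lem:surj}
Each map $p_R\colon\Upsilon(R)(X)\to\Sigma(R)(X)$ is surjective.
\end{lem}

\begin{proof}
Let $Q(R)(X)$ consist of two copies of $\Sigma(R)(X)$ glued along the image of
$p_R$. Substitution and the maps $\Sigma(m)$ preserve the image of $p$, by
linearity and by~\eqref{eq:nat}. Acting on each copy, they therefore make $Q$ a
signature. The two inclusions $\Sigma\to Q$ are morphisms of signatures with the
same composite with $p$, so they are equal. This says that every element lies in
the image.
\end{proof}

\subsection{Models inside a product}

Let $(R_i,r_i)_{i\in I}$ be a family of models of $\Sigma$, indexed by a possibly
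large set. Put
\[
  P(X):=\prod_{i\in I}R_i(X),
\]
with projections $e_i\colon P(X)\to R_i(X)$. We define variables, substitution of
maps $f\colon X\to P(Y)$, and operations in $P$ componentwise:
\begin{equation}\label{eq:comp}
\begin{gathered}
  e_i(\eta(x))=\eta(x),\qquad e_i(a[f])=e_i(a)[e_i\circ f],\\
  e_i(o(a_1,\dots,a_k))=o(e_i(a_1),\dots,e_i(a_k)).
\end{gathered}
\end{equation}
Formula~\eqref{eq:lift} makes sense in $P$ and gives
$e_i\circ f^{(n)}=(e_i\circ f)^{(n)}$. Hence Equations~\eqref{eq:monad}
and~\eqref{eq:op} hold in $P$, since they hold in each component.

\begin{defi}
A family $D$ of subsets $D(X)\subseteq P(X)$ is \emph{closed} if it contains the
variables, is closed under the operations, and satisfies $a[f]\in D(Y)$ for all
$a\in D(X)$ and $f\colon X\to D(Y)$.
\end{defi}

\begin{lem}\label{lem:model}
Let $D$ be the image of a family of maps $A(X)\to P(X)$ with each $A(X)$ small.
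If $D$ is closed, then it is a model of $\Sigma$ whose variables, substitution,
and operations are those of $P$, and each $e_i\colon D\to R_i$ is a morphism of
models.
\end{lem}

\begin{proof}
The sets $D(X)$ are small (Section~\ref{ss:foundations}) and inherit
Equations~\eqref{eq:monad} from $P$. So $D$ is a monad, and each
$e_i\colon D\to R_i$ is a morphism of monads by~\eqref{eq:comp}. Define
$d\colon\Sigma(D)(X)\to P(X)$ by its components,
\begin{equation}\label{eq:action}
  e_i\circ d:=r_i\circ\Sigma(e_i).
\end{equation}
For $a_j\in D(X+n_j)$, Equation~\eqref{eq:nat} gives
\[
  e_i\bigl(d(p_D(o,a_1,\dots,a_k))\bigr)
  =r_i\bigl(p_{R_i}(o,e_i(a_1),\dots,e_i(a_k))\bigr)
  =e_i(o(a_1,\dots,a_k)).
\]
Thus $d\circ p_D$ is given by the operations of $P$. Since $D$ is closed under
them and $p_D$ is surjective (Lemma~\ref{lem:surj}), the map $d$ takes its values
in $D$. It is linear, because~\eqref{eq:sig} and the linearity of $r_i$ give
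\[
  e_i(d(s[f]))
  =r_i\bigl(\Sigma(e_i)(s)[e_i\circ f]\bigr)
  =e_i(d(s))[e_i\circ f]
  =e_i(d(s)[f]).
\]
Hence $(D,d)$ is a model with the stated operations, and~\eqref{eq:action} says
that each $e_i$ is a morphism of models.
\end{proof}

\subsection{Definable elements}

\begin{defi}[Terms and their values]
The sets $T(X)$ of \emph{terms} are generated, for all $X$ together, by two
rules: $\var(x)\in T(X)$ for $x\in X$, and $o\langle t_1,\dots,t_k\rangle\in T(X)$
for $o\in O$ and $t_j\in T(X+n_j)$. The \emph{value} $\val t\in P(X)$ of
$t\in T(X)$ is defined by
\[
  \val{\var(x)}:=\eta(x),\qquad
  \val{o\langle t_1,\dots,t_k\rangle}:=o(\val{t_1},\dots,\val{t_k}).
\]
An element of $P(X)$ is \emph{definable} if it is the value of a term in $T(X)$.
\end{defi}

A term in $T(X)$ is a finite tree with labels taken from $O$ and from the
countably many sets of the form $X+l_1+\dots+l_h$, for natural numbers
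$l_1,\dots,l_h$. Hence $T(X)$ is small.

\begin{lem}\label{lem:closed}
The definable elements form a closed family $D$.
\end{lem}

\begin{proof}
By definition, $D$ contains the variables and is closed under the operations.
For substitution, call a collection $F$ of maps $f\colon X\to D(Y)$, with $X$ and
$Y$ varying, \emph{stable} if $f\in F$ implies $f^{(n)}\in F$ for all $n$. We
claim:
\begin{quote}
if $F$ is stable, then $\val t[f]\in D(Y)$ for all $t\in T(X)$ and all
$f\colon X\to D(Y)$ in $F$.
\end{quote}
We argue by induction on $t$, for all $f$ at once. If $t=\var(x)$, then
$\val t[f]=f(x)$, which lies in $D(Y)$. If $t=o\langle t_1,\dots,t_k\rangle$,
then by~\eqref{eq:op}
\[
  \val t[f]=o\bigl(\val{t_1}[f^{(n_1)}],\dots,\val{t_k}[f^{(n_k)}]\bigr).
\]
Each $f^{(n_j)}$ is in $F$, so the arguments are definable by the induction
hypothesis, and hence so is $\val t[f]$. This proves the claim.

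We apply it twice. The maps $\eta\circ u$, for $u\colon X\to Y$, form a stable
collection, because $(\eta\circ u)^{(n)}=\eta\circ(u+\id_n)$. So $D$ is closed
under renaming. By~\eqref{eq:lift}, it follows that the collection of \emph{all}
maps $X\to D(Y)$ is stable. So $D$ is closed under substitution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the family of all models of $\Sigma$. By Lemmas~\ref{lem:closed}
and~\ref{lem:model}, the definable elements form a model $D$, with a morphism
$e_R\colon D\to R$ to every model $R$. Let $h\colon D\to R$ be any morphism of
models. Both $h$ and $e_R$ preserve variables and operations, so
$h(\val t)=e_R(\val t)$ by induction on $t$. Hence $h=e_R$.
\end{proof}

\begin{rem}
Let us explain why neither choice nor preservation of epimorphisms is needed. To
define $a[f]$ on a quotient of terms by means of representatives, one would
choose a term for each $f(x)$, and $X$ may be infinite. In~\cite{AHLM21}, this
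choice is avoided by showing that $\hat\Upsilon$ preserves epimorphisms. Here
$a[f]$ is already an element of $P$, and we only have to show that it is
definable. Each step of that induction picks finitely many terms, one for each
argument of an operation.
\end{rem}

\section{Two variants}\label{s:variants}

Other families of models give two further results.

\subsection{The left adjoint}

\begin{proof}[Proof of Theorem~\ref{thm:adjoint}]
Let $M$ be a model of $\Upsilon$. We construct a universal arrow from $M$ to
$p^*$. Let $I$ be the set of pairs $(R,h)$, where $R$ is a model of $\Sigma$ and
$h\colon M\to p^*R$ is a morphism, and let the model indexed by $(R,h)$ be $R$.
Define $q\colon M(X)\to P(X)$ by $e_{(R,h)}\circ q:=h$. Like each $h$, the map
$q$ preserves variables and operations, and satisfies $q(a[g])=q(a)[q\circ g]$.

Its image $D$ therefore contains the variables and is closed under the
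operations. By the axiom of choice, every $f\colon X\to D(Y)$ has the form
$q\circ g$, and then $q(a)[f]=q(a[g])$ lies in $D(Y)$. So $D$ is closed. By
Lemma~\ref{lem:model}, it is a model of $\Sigma$, and $q\colon M\to p^*D$ is a
morphism of models of $\Upsilon$. Every $h\colon M\to p^*R$ factors through $q$
by the morphism $e_{(R,h)}\colon D\to R$, and the factorisation is unique because
$q$ is surjective onto $D$.
\end{proof}

\subsection{Adding equations}

We consider equations in the sense of~\cite{AHLM19} whose target is a derivative.
Such an \emph{equation} consists of a natural number $n$, an $R$-module $B(R)$
depending functorially on the model $R$ of $\Sigma$, and two linear maps
$u_R,v_R\colon B(R)\to R^{(n)}$ that are natural in the model $R$. A model $R$
\emph{satisfies} the equation if $u_R=v_R$. The $\beta$- and $\eta$-rules of the
lambda calculus are of this form.

\begin{prop}\label{prop:equations}
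Let $\Sigma$ be presentable and let $E$ be a family of such equations. The full
subcategory of $\Mon^\Sigma$ on the models satisfying $E$ has an initial object.
\end{prop}

\begin{proof}
Run the proof of Theorem~\ref{thm:main} on the family of models satisfying $E$.
It gives a model $D$ with exactly one morphism $e_R$ to each of them. For any
equation in $E$, naturality gives
\[
  e_R\circ u_D=u_R\circ B(e_R)=v_R\circ B(e_R)=e_R\circ v_D.
\]
An element of $D(X+n)$ is determined by its components, so $u_D=v_D$. Thus $D$
satisfies~$E$.
\end{proof}

This recovers \cite[Theorem~32]{AHLM19}, where $\Sigma$ is algebraic and each $B$
is required to preserve pointwise surjectivity of morphisms.

\section{Conclusion}

\subsection*{Summary}
We have shown that the definable elements of the product of all models of a
presentable signature form its initial model. The laws of substitution are
inherited from the product, the action is defined componentwise, and closure
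under substitution follows from one induction, applied twice. The argument treats
algebraic and presentable signatures together, and a change in the family of
models gives the left adjoint and the extension to equations.

\end{document}
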